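\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\K}{\mathbf{K}}
\renewcommand{\P}{\mathcal{P}}
\renewcommand{\d}{{\rm d}}

\begin{document}

\title{A short proof of self-similar behaviour for non-local diffusion with time delay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ducrot and Genadot showed that the measure-valued solutions of a class of non-autonomous non-local diffusion equations with delay become Gaussian in self-similar variables. We give an elementary proof of their theorem in its full generality. A Taylor expansion shows that the Fourier transform of the expected Gaussian almost solves the equation, and a maximum principle for a scalar delay equation controls the error. As a by-product, the exponential convergence of the jump rates can be weakened to an integral condition of optimal order.
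\end{abstract}

\section{Introduction}

A population whose individuals move by instantaneous jumps, with law $J$, is described by the convolution equation $\partial_tu=J*u-u$. Its large time behaviour can be read from the Fourier transform of the solution, which is explicit; see Chasseigne, Chaves and Rossi \cite{CCR}. When the jumps take time, the equation contains a delay, and both the speed and the spreading of the population are modified.

Let $\P=\P(\R^N)$ be the space of Borel probability measures on $\R^N$, with the narrow topology, and let $Q$ be a Borel probability measure on $S=[-1,0]\times\R^N$, which describes the duration and the displacement of a jump. Ducrot and Genadot \cite{DG} studied the problem
\begin{equation}\label{eq}
\begin{cases}
\displaystyle\partial_t\mu(t,\d x)=\int_S\alpha(t,\theta)\left[\mu(t+\theta,\d x-z)-\mu(t,\d x)\right]Q(\d\theta,\d z),\quad t>0,\\[1ex]
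\mu(\theta,\d x)=u^0(\theta,\d x),\quad\theta\in[-1,0],
\end{cases}
\end{equation}
with $u^0\in\C([-1,0];\P)$. It covers delayed lattice equations and, after a change of unknown, the hyperbolic delay equation of Laurent, Rider and Reed \cite{LRR}. The hypotheses of \cite{DG} are the following.

\begin{assumption}\label{ASS}
The rate $\alpha$ and the measure $Q$ have two properties.
\begin{itemize}
\item[(i)] The rate $\alpha:[0,\infty)\times[-1,0]\to(0,\infty)$ is bounded and continuous. For some continuous $\alpha_\infty:[-1,0]\to(0,\infty)$ and some $M,\beta>0$,
\begin{equation}\label{rho}
\rho(t):=\max_{\theta\in[-1,0]}|\alpha(t,\theta)-\alpha_\infty(\theta)|\leq Me^{-\beta t},\quad t\geq0.
\end{equation}
\item[(ii)] The second moment $\int_S|z|^2Q(\d\theta,\d z)$ is finite.
\end{itemize}
\end{assumption}

As in \cite{DG}, a solution of \eqref{eq} is a map $\mu\in\C([-1,\infty);\P)$, equal to $u^0$ on $[-1,0]$, such that for every $f\in\C_b(\R^N)$ the function $\langle\mu(t),f\rangle=\int f(x)\mu(t,\d x)$ is of class $\C^1$ on $(0,\infty)$, with
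\begin{equation}\label{weak}
\frac{\d}{\d t}\langle\mu(t),f\rangle=\int_S\alpha(t,\theta)\left[\langle\mu(t+\theta),f(\cdot+z)\rangle-\langle\mu(t),f\rangle\right]Q(\d\theta,\d z).
\end{equation}
The limit is described by the quantities
\begin{equation}\label{constants}
\begin{gathered}
\Gamma=\int_S(-\theta)\alpha_\infty(\theta)Q(\d\theta,\d z),\qquad
\K=\frac1{1+\Gamma}\int_S\alpha_\infty(\theta)z\,Q(\d\theta,\d z),\\
D_0=\int_S\alpha_\infty(\theta)[z+\theta\K][z+\theta\K]^TQ(\d\theta,\d z),\qquad D=\frac{D_0}{1+\Gamma}.
\end{gathered}
\end{equation}
Apart from its last sentence, the next statement is the main theorem of \cite{DG} (Theorem 2 in the arXiv version, which is the version discussed here).

\begin{theorem}[Self-similar behaviour]\label{MAIN}
Under Assumption \ref{ASS}, the solution $\mu$ of \eqref{eq} satisfies
\[
\lim_{t\to\infty}\int_{\R^N}f\left(\frac{x-\K t}{\sqrt t}\right)\mu(t,\d x)=\int_{\R^N}f(x)\pi(\d x),\quad\forall f\in\C_b(\R^N),
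\]
where $\pi$ is the centred Gaussian law with covariance matrix $D$. Equivalently, $\pi=\Pi(1,\cdot)$, where $\Pi\in\C(\R^+;\P)$ is the unique tempered solution of
\begin{equation}\label{heat}
\partial_t\Pi=\tfrac12{\rm div}\,(D\nabla\Pi)+\delta_{t=0}\otimes\delta_0.
\end{equation}
The conclusion remains true if the exponential bound in \eqref{rho} is replaced by
\begin{equation}\label{slow}
\int_0^t\rho(s)\d s=o(\sqrt t)\quad\text{as }t\to\infty.
\end{equation}
\end{theorem}

The matrix $D$ may be singular, and no moment of $u^0$ is required.

The proof in \cite{DG} first identifies the limit of the rescaled solutions as Young measures. To obtain convergence at a fixed time, it then locates the roots of a characteristic equation, inverts a non-local operator, derives vector-valued fractional Sobolev estimates and applies the Aubin--Lions--Simon lemma. None of these steps is needed below. Besides calculus, we use only Dini's theorem and L\'evy's continuity theorem, both stated in Appendix \ref{app}.

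The closest method that we know is that of Benguria and Solar \cite{BS}; see also Solar \cite{Solar}. For an autonomous parabolic equation with a single delay, they compare the Fourier transform of the solution with an exact exponential solution, by means of an inequality of Halanay type \cite{Halanay}. The exponent is a characteristic root, defined implicitly near the zero frequency. Problem \eqref{eq} is not autonomous, and in general has no such solutions. We compare directly with the Gaussian instead, and allow a forcing term. This one term accounts for both the Taylor remainder and the time dependence of $\alpha$, so that no characteristic root has to be constructed. Forced Halanay inequalities are well known, see for instance \cite{GH}, and we prove the one we need by a classical argument of Razumikhin type \cite[Chapter 5]{HVL}. The idea of combining a contraction property with a second order expansion is familiar from Trotter's proof of the central limit theorem \cite{Trotter}.

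Section \ref{sec:limit} shows that the Gaussian is an approximate solution. Section \ref{sec:proof} contains the maximum principle and the proof of Theorem \ref{MAIN}.

We close this introduction with an example showing that $o(\sqrt t)$ cannot be replaced by $O(\sqrt t)$ in \eqref{slow}. Take $N=1$, $Q=\delta_0(\d\theta)\otimes\delta_1(\d z)$, $u^0\equiv\delta_0$ and $\alpha(t,\theta)=1+(1+t)^{-1/2}$. Then $\K=D=1$ and $\int_0^t\rho=2\sqrt{1+t}-2$. The solution $\mu(t)$ is the Poisson law with mean $t+2\sqrt{1+t}-2$, so its image under $x\mapsto(x-t)/\sqrt t$ tends to a Gaussian law with mean $2$ rather than $0$.

\section{Fourier variables and limit identification}\label{sec:limit}

For $\xi\in\R^N$, let $L_\xi$ be the linear operator acting on complex-valued functions of $t\in[-1,\infty)$ by
\[
L_\xi w(t)=w'(t)-\int_S\alpha(t,\theta)\left[e^{i\xi\cdot z}w(t+\theta)-w(t)\right]Q(\d\theta,\d z),\quad t>0.
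\]
The function $\widehat\mu_\xi(t)=\int e^{i\xi\cdot x}\mu(t,\d x)$ is continuous on $[-1,\infty)$ and of class $\C^1$ on $(0,\infty)$. Applying \eqref{weak} to the real and imaginary parts of $e^{i\xi\cdot x}$ gives
\begin{equation}\label{exact}
L_\xi\widehat\mu_\xi=0.
\end{equation}
We shall compare $\widehat\mu_\xi$ with
\[
g_\xi(t)=e^{t\psi(\xi)},\quad t\geq-1,\qquad\text{where }\psi(\xi)=i\K\cdot\xi-\tfrac12\xi\cdot D\xi.
\]
Since $D$ is non-negative, $|g_\xi(t)|\leq1$ for $t\geq0$.

\begin{lemma}[Approximate solution]\label{LE}
There are a constant $C$ and a function $\omega\geq0$, with $\omega(\xi)\to0$ as $\xi\to0$, such that
\[
|L_\xi g_\xi(t)|\leq|\xi|^2\omega(\xi)+C|\xi|\rho(t),\quad t>0,\ |\xi|<1.
\]
\end{lemma}

\begin{proof}
Put
\[
E(\xi,\theta,z)=e^{i\xi\cdot z+\theta\psi(\xi)}-1,\qquad F(\xi)=\int_S\alpha_\infty(\theta)E(\xi,\theta,z)Q(\d\theta,\d z).
\]
Then
\begin{equation}\label{residual}
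L_\xi g_\xi(t)=g_\xi(t)\left[\psi(\xi)-F(\xi)-\int_S\left(\alpha(t,\theta)-\alpha_\infty(\theta)\right)E\,Q(\d\theta,\d z)\right].
\end{equation}
For $|\xi|<1$ and $(\theta,z)\in S$, the first and second derivatives of $E$ in $\xi$ are bounded by constant multiples of $1+|z|$ and $1+|z|^2$ respectively. Also $E=0$ at $\xi=0$. By Assumption \ref{ASS} $(ii)$, it follows that $\int_S|E|\,\d Q\leq C|\xi|$, and that $F$ is of class $\C^2$ in the unit ball, with derivatives obtained under the integral sign. We have $F(0)=0$ and, by \eqref{constants},
\begin{align*}
\nabla F(0)&=i\int_S\alpha_\infty(\theta)[z+\theta\K]\,\d Q=i\left[(1+\Gamma)\K-\Gamma\K\right]=i\K,\\
\nabla^2F(0)&=-\int_S\alpha_\infty(\theta)\left([z+\theta\K][z+\theta\K]^T+\theta D\right)\d Q=-D_0+\Gamma D=-D.
\end{align*}
Taylor's formula gives $F(\xi)=\psi(\xi)+o(|\xi|^2)$ as $\xi\to0$. The lemma now follows from \eqref{residual} and $|g_\xi(t)|\leq1$.
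\end{proof}

\section{Proof of Theorem \ref{MAIN}}\label{sec:proof}

The next estimate says that the equation does not amplify errors. It uses only the sign of $\alpha$ and the identity $|e^{i\xi\cdot z}|=1$.

\begin{proposition}[Maximum principle]\label{MP}
Let $\xi\in\R^N$, and let $w:[-1,\infty)\to\mathbb C$ be continuous, and differentiable on $(0,\infty)$. Suppose that $|L_\xi w|\leq r$ on $(0,\infty)$, where $r$ is continuous on $[0,\infty)$. Then
\[
|w(T)|\leq\max_{[-1,0]}|w|+\int_0^Tr(s)\d s,\quad T>0.
\]
\end{proposition}

We deduce the theorem from this proposition, and prove the proposition afterwards.

\medskip
\begin{proof}[Proof of Theorem \ref{MAIN}]
Since \eqref{rho} implies \eqref{slow}, we assume only the latter. By \eqref{exact}, Lemma \ref{LE} and the continuity of $\rho$, Proposition \ref{MP} applies to $w=\widehat\mu_\xi-g_\xi$. For $t>0$ and $|\xi|<1$, it gives
\begin{equation}\label{key}
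|\widehat\mu_\xi(t)-g_\xi(t)|\leq m(\xi)+t|\xi|^2\omega(\xi)+C|\xi|\int_0^t\rho(s)\d s,
\end{equation}
where $m(\xi)=\max_{[-1,0]}|\widehat\mu_\xi-g_\xi|$.

We have $m(\xi)\to0$ as $\xi\to0$. Indeed, $g_\xi\to1$ uniformly on $[-1,0]$, while
\[
|\widehat\mu_\xi(\theta)-1|\leq\int_{\R^N}\min(2,|\xi||x|)\,u^0(\theta,\d x),\quad\theta\in[-1,0].
\]
The right-hand side is continuous in $\theta$ and decreases to $0$ as $|\xi|\downarrow0$. By Dini's theorem, it does so uniformly.

Now fix $\eta\in\R^N$ and take $\xi=\eta/\sqrt t$ in \eqref{key}, with $t>|\eta|^2$. Multiplying $\widehat\mu_\xi(t)-g_\xi(t)$ by $e^{-it\K\cdot\xi}$, which has modulus one, we obtain
\begin{multline*}
\left|\int_{\R^N}e^{i\eta\cdot\frac{x-\K t}{\sqrt t}}\mu(t,\d x)-e^{-\frac12\eta\cdot D\eta}\right|\\
\leq m\left(\frac\eta{\sqrt t}\right)+|\eta|^2\omega\left(\frac\eta{\sqrt t}\right)+\frac{C|\eta|}{\sqrt t}\int_0^t\rho(s)\d s.
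\end{multline*}
All three terms tend to $0$ as $t\to\infty$. Since $e^{-\frac12\eta\cdot D\eta}$ is the characteristic function of $\pi$, L\'evy's continuity theorem gives the stated convergence. The standard identity $\pi=\Pi(1,\cdot)$ is checked in Appendix \ref{app}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{MP}]
Fix $\varepsilon>0$. Set $R(t)=\int_0^t(r(s)+\varepsilon)\d s$ for $t\geq0$, and $R=0$ on $[-1,0]$. As $\varepsilon$ is arbitrary, it suffices to show that
\[
\max_{[-1,T]}\left(|w|-R\right)\leq\max_{[-1,0]}|w|.
\]
Suppose not, and let the maximum on the left be attained at $t_0$. Then $t_0>0$ and $w(t_0)\neq0$. After multiplying $w$ by a constant of modulus one, we may assume that $w(t_0)$ is real and positive. Thus $|w|$ is differentiable at $t_0$, with derivative $\Re\,w'(t_0)$. The choice of $t_0$ gives
\begin{equation}\label{past}
|w(t_0)|-|w(s)|\geq R(t_0)-R(s)\geq0,\quad s\in[-1,t_0].
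\end{equation}
Dividing by $t_0-s$ and letting $s\uparrow t_0$, we find $\Re\,w'(t_0)\geq r(t_0)+\varepsilon$. But $|L_\xi w(t_0)|\leq r(t_0)$ and \eqref{past} give
\[
\Re\,w'(t_0)\leq r(t_0)+\int_S\alpha(t_0,\theta)\left[|w(t_0+\theta)|-|w(t_0)|\right]Q(\d\theta,\d z)\leq r(t_0),
\]
a contradiction.
\end{proof}

\appendix

\section{Classical facts and the heat kernel}\label{app}

\noindent{\bf Dini's theorem:} If continuous real functions on a compact space decrease pointwise to $0$, then they converge uniformly.

\medskip
\noindent{\bf L\'evy's continuity theorem} \cite[Chapter 5]{Kallenberg}{\bf :} Let $\nu_n,\nu\in\P$. If $\int e^{i\eta\cdot x}\nu_n(\d x)\to\int e^{i\eta\cdot x}\nu(\d x)$ for every $\eta\in\R^N$, then $\int f\d\nu_n\to\int f\d\nu$ for every $f\in\C_b(\R^N)$. In Section \ref{sec:proof} this is applied along an arbitrary sequence $t_n\to\infty$.

\medskip
\noindent{\bf The solution of \eqref{heat}:} The equation is understood for tempered distributions on $\R\times\R^N$ that vanish for $t<0$. Put $q(\xi)=\frac12\xi\cdot D\xi$. After Fourier transform in $x$, it becomes $\partial_t\widehat\Pi+q\widehat\Pi=\delta_{t=0}\otimes1$, that is,
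\[
\partial_t\left(e^{tq}\widehat\Pi-\mathbf 1_{t\geq0}\right)=0\quad\text{in }\mathcal D'(\R\times\R^N).
\]
The distribution in parentheses vanishes for $t<0$, so this holds if and only if $\widehat\Pi=\mathbf 1_{t\geq0}\,e^{-tq}$. Hence \eqref{heat} has exactly one solution, and $\Pi(t,\cdot)$ is the centred Gaussian law with covariance matrix $tD$, which depends narrowly continuously on $t\geq0$. In particular $\Pi(1,\cdot)=\pi$, whether or not $D$ is invertible.

\end{document}
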